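\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\av}{\operatorname{av}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\addtocounter{section}{-1}

\title[Cyclic Covers and Large Spin]{Cyclic Covers, the Large Spin Limit, and Lorentzian Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Wei, and Xu conjectured that the descendant integrals of Witten's $r$-spin class form a Lorentzian polynomial. We prove this, in every genus and for any number $n\ge2$ of markings, for a set of spin labels whose proportion tends to one as $r\to\infty$. For these labels the polynomial is strictly Lorentzian, unless it vanishes for reasons of degree. The conjecture for all $r$ and all labels is not settled here.

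The proof identifies the large $r$ limit of the tautological integrals of Witten's class with a limit of top Chern classes of nef vector bundles on moduli spaces of cyclic covers. In particular, the limit satisfies the Hodge index theorem. We conclude by computing the limit in genus one with three markings.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with inequalities among the intersection numbers of higher spin curves. For an integer $r\ge2$ and a list of labels $a=(a_1,\dots,a_n)$, Witten's class $W^r_g(a)$ is a cohomology class on the moduli space $\M_{g,n}$ of stable curves \cite{W,JKV,PV,Po}. If $d$ is its complementary degree, its descendant integrals are collected in the polynomial
\[
F^r_{g,a}(x)=\frac1{d!}\int_{\M_{g,n}}W^r_g(a)\,(x_1\psi_1+\dots+x_n\psi_n)^d .
\]
When $r=2$ the class equals $1$, and $F^r_{g,a}$ is the volume polynomial of a collection of nef divisors. It is therefore Lorentzian in the sense of Br\"and\'en and Huh \cite{BH}. Hashemi \cite{Ha} proved a stronger statement that includes $\kappa$ and $\lambda$ classes.

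Liu, Wei, and Xu \cite[Conjecture 1.1]{LWX} conjectured that $F^r_{g,a}$ is always Lorentzian or zero. In genus zero and one they proved this for $r\le5$ and for several special families of labels. In higher genus they proved it when Witten's class has codimension at most one, and when $g$ is large compared with $r$ and $n$. They also checked it for $g\le4$, $n\le6$, and $r\le10$. The argument for $r=2$ does not extend to all $r$: as R.~Hall observed, the version with $\kappa$ classes is false for $r=6$ \cite[Proposition 7.1]{LWX}.
\medskip

We treat the range in which $r$ is large compared with $g$ and $n$. Our main result (Theorem~\ref{thm:main}) says that the conjecture holds for all sufficiently large $r$, provided that the proper partial sums of the numbers $a_i/r$ stay a fixed distance away from the integers. There is no restriction on the genus, the codimension, or the prime factors of $r$. As $r\to\infty$, this covers a proportion of all lists of labels that tends to one.

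The result falls short of the full conjecture. We give no explicit lower bound for $r$, and we do not treat lists with a proper partial sum close to a multiple of $r$. In particular, we do not treat lists containing $0$ or $r-2$.
\medskip

The proof replaces roots of the canonical bundle by roots of the trivial bundle. The latter define cyclic covers, and the counterpart of Witten's class is the top Chern class of a summand of the Hodge bundle of the cover. This summand is nef, so a theorem of Ross and Toma \cite{RT} applies to it. We show that the two theories have the same limit by reducing both to genus zero. This gives only a weak inequality in the limit. To return to finite $r$ we make it strict, by testing a possible null vector of a Hessian against a boundary divisor chosen according to the signs of its coordinates.

The reduction to genus zero by means of Ionel's vanishing theorem follows Faber, Shadrin, and Zvonkine \cite{FSZ}. Sums over weightings modulo a large integer are central to \cite{JPPZ}, and the dependence of Witten's class on $r$ for fixed labels was studied in \cite{PPZ}. Positivity of Schur classes of nef bundles was applied to Hodge integrals by Liu and Xu \cite{LX}.
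\medskip

The paper is organized in five sections. The first collects the known results that we use. The second introduces the classes defined by cyclic covers and compares them with Witten's class in genus zero. In the third we construct the common limit. In the fourth we prove the strict inequalities and deduce the main theorem. The last section contains an example.

\section{Preliminaries}

We work over $\mathbb C$, and all pairs $(g,n)$ are stable. For a vector $y\in\R^n$ and a subset $S\subset[n]=\{1,\dots,n\}$, we write $y_S=\sum_{i\in S}y_i$. A subset is \emph{proper} if it is neither empty nor all of $[n]$. The fractional part of a real number $t$ is $\{t\}$, and its distance to $\Z$ is $\|t\|$.

\subsection{Witten's class}

A list $a\in\{0,\dots,r-2\}^n$ is \emph{admissible} in genus $g$ if $\sum a_i\equiv2g-2\pmod r$. The class $W^r_g(a)$ vanishes unless $a$ is admissible, and in that case it has codimension
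\begin{equation}\label{eq:codim}
\frac{(r-2)(g-1)+\sum a_i}{r}.
\end{equation}
We use the normalization of \cite{PPZ,LWX}. For a stable graph $\Gamma$, let $\xi_\Gamma:\prod_v\M_{g_v,n_v}\to\M_{g,n}$ be the gluing map. Then
\begin{equation}\label{eq:glue}
\xi_\Gamma^*W^r_g(a)=\sum\ \prod_vW^r_{g_v}(a_v).
\end{equation}
The sum is over all extensions of $a$ to the half-edges, with values in $\{0,\dots,r-2\}$, such that the two labels of each edge add up to $r-2$. Here $a_v$ is the list of labels at $v$.

In genus zero, $W^r_0(a)$ is the top Chern class of the bundle with fiber $H^1(C,L)^\vee$, where $L^r\cong\omega_C(-\sum a_iz_i)$ and the $z_i$ are the markings \cite{W,JKV}. Its integral $\langle a\rangle$ over $\M_{0,n}$ vanishes unless $\sum a_i=(n-2)r-2$. In that case, by \cite[Theorem 2]{PPZ},
\begin{equation}\label{eq:ppz}
\langle a\rangle=\frac{(n-3)!}{r^{n-3}}\,
\dim\big(V_{r-2-a_1}\otimes\dots\otimes V_{r-2-a_n}\big)^{\mathfrak{sl}_2},
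\end{equation}
where $V_t$ is the irreducible representation of dimension $t+1$.

\subsection{Lorentzian polynomials and nef bundles}

\begin{df}[\cite{BH}]
A homogeneous polynomial of degree $d$ in $n$ variables is \emph{strictly Lorentzian} if all its coefficients are positive and, when $d\ge2$, every partial derivative of order $d-2$ is a quadratic form of signature $(1,n-1)$. A limit of such polynomials is \emph{Lorentzian}.
\end{df}

Being strictly Lorentzian is an open condition on the coefficients.

\begin{thm}\label{thm:nef}
Let $Y$ be a smooth connected projective variety, and let $\Omega$ be a product of top Chern classes of nef vector bundles on $Y$.
\begin{enumerate}
\item If $\Omega$ has codimension $\dim Y$, then $\int_Y\Omega\ge0$.
\item If $\Omega$ has codimension $\dim Y-2$, then the form $(\eta,\eta')\mapsto\int_Y\Omega\,\eta\,\eta'$ on real divisor classes has at most one positive eigenvalue.
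\end{enumerate}
\end{thm}

The first statement is \cite[Theorem 8.2.1]{La}, applied to the direct sum of the bundles. The second is a special case of \cite[Theorem 7.4]{RT}.

\subsection{Tautological classes}

Every divisor class on $\M_{g,n}$ is tautological, and $H^1(\M_{g,n},\mathbb Q)=0$ \cite{AC}. Each $\psi_i$ is nef. It is also big, since its top power has integral $1/(24^gg!)$.

\begin{thm}[\cite{I}, {\cite[Proposition 2]{FP}}]
A monomial in $\psi$ and $\kappa$ classes on $\M_{g,n}$ of degree at least $\max(g,1)$ is a sum of pushforwards of tautological classes from boundary divisors.
\end{thm}

Applying this repeatedly at the vertices of a graph gives the following.

\begin{crl}\label{crl:span}
The tautological ring is spanned by classes $\xi_{\Gamma*}\prod_v\theta_v$, where each $\theta_v$ is a monomial in $\psi$ and $\kappa$ classes of degree less than $\max(g_v,1)$.
\end{crl}

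\section{Cyclic Covers and Their Hodge Classes}

\subsection{Definition and positivity}

Let $p$ be a prime, and let $m\in\{0,\dots,p-1\}^n$ have sum divisible by $p$. We denote by $\M_{g,m}$ the smooth proper stack of twisted $\Z/p$-covers of stable $n$-pointed curves of genus $g$, with monodromy $m_i$ at the $i$-th marking \cite{ACV}. The forgetful map $\pi:\M_{g,m}\to\M_{g,n}$ is flat, proper, and quasi-finite. For a class $c$ on $\M_{g,m}$, put $\av(c)=\pi_*c/\deg\pi$.

A cover of a smooth curve $C$ corresponds to a line bundle $L$ with $L^p\cong\mathcal O_C(-\sum m_iz_i)$. Let $E$ be the eigenbundle of the Hodge bundle of the cover whose fiber is $H^1(C,L)^\vee$. By Riemann--Roch,
\begin{equation}\label{eq:rank}
\rk E=g-1+\sum m_i/p
\end{equation}
wherever the cover is nontrivial. Trivial covers occur only for $m=0$. They form a component that accounts for a fraction $p^{-2g}$ of $\deg\pi$, and there $E$ is the ordinary Hodge bundle.

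\begin{df}
Suppose that $n\ge2$ and that all $m_i$ are nonzero. Let $D$ be the number \eqref{eq:rank}. We define $H^p_g(m)=\av\big(c_D(E)\big)$.
\end{df}

\begin{prop}\label{prop:H}
Put $d=3g-3+n-D$, and let $N_1,N_2,\dots$ be nef $\mathbb Q$-divisors on $\M_{g,n}$.
\begin{enumerate}
\item If $d\ge1$ and $Z$ is an effective $\mathbb Q$-divisor, then $\int H^p_g(m)\,Z\,N_1\cdots N_{d-1}\ge0$.
\item If $d\ge2$, then the form $\int H^p_g(m)\,N_1\cdots N_{d-2}\,\eta\,\eta'$ has at most one positive eigenvalue.
\end{enumerate}
\end{prop}

\begin{proof}
The covers of a smooth pointed curve $C$ with monodromies $m$ form a torsor under $H^1(C,\Z/p)$. Moving the first marking around a loop changes a cover by $\pm m_1$ times the Poincar\'e dual of the loop. Since $m_1\ne0$, this action is transitive. Hence $\M_{g,m}$ is connected, and so irreducible.

The Hodge bundle of a family of stable curves is nef \cite{Ko}, and therefore so is its summand $E$. Choose a smooth connected projective variety with a generically finite surjection onto $\M_{g,m}$. Theorem~\ref{thm:nef}(2), applied to the pullbacks of $E$ and of multiples of the $N_i$, gives (2). For (1), do the same for each component of $\pi^{-1}(Z)$ and use Theorem~\ref{thm:nef}(1).
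\end{proof}

\subsection{Restriction to the boundary}

A \emph{weighting modulo $p$} of a stable graph $\Gamma$ is an extension of $m$ to the half-edges, with values in $\{0,\dots,p-1\}$, whose sum over each edge and at each vertex is divisible by $p$. There are $p^{h^1(\Gamma)}$ weightings. We write $m_v$ for the list of values at $v$, and $E_v$ for the bundle $E$ on $\M_{g_v,m_v}$.

\begin{lm}\label{lm:restrict}
Let $\theta=\xi_{\Gamma*}\prod_v\theta_v$ have codimension $d$, and put $k_v=3g_v-3+n_v-\deg\theta_v$, so that $\sum k_v=D$. Then
\begin{equation}\label{eq:restrict}
\int H^p_g(m)\,\theta=p^{-h^1(\Gamma)}\sum_{\text{weightings}}\ \prod_v\int_{\M_{g_v,n_v}}\av\big(c_{k_v}(E_v)\big)\,\theta_v .
\end{equation}
\end{lm}

\begin{proof}
This is the usual splitting formula for Hurwitz--Hodge classes. Over the stratum, the residue sequence exhibits $\bigoplus_vE_v$ as a subbundle of $E$. The quotient is an eigenspace in the first homology of the dual graph of the cover. It is flat, so $c(E)=\prod_vc(E_v)$ in rational cohomology.

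Since $\pi$ is flat, $\av$ commutes with restriction to the stratum, and the multiplicities are found by counting covers of a nearby smooth curve $C$. The group $H^1(C,\Z/p)$ acts simply transitively on these covers. It acts transitively on the collections consisting of a weighting and a cover of each component with that weighting. All such collections therefore occur equally often, which gives \eqref{eq:restrict}.
\end{proof}

\subsection{Comparison in genus zero}

\begin{lm}\label{lm:Phi}
For each $n\ge3$ there is a continuous function $\Phi_n$ on $[0,1]^n\times[0,1]$ such that
\begin{align*}
\langle a\rangle&=\Phi_n\Big(\frac{a_1+1}r,\dots,\frac{a_n+1}r;\frac1r\Big)
&&\text{if }\textstyle\sum a_i=(n-2)r-2,\\
\int_{\M_{0,n}}\av\big(c_{n-3}(E)\big)&=\Phi_n\Big(\frac{m_1}p,\dots,\frac{m_n}p;0\Big)
&&\text{if }p\text{ divides }\textstyle\sum m_i.
\end{align*}
\end{lm}

\begin{proof}
Consider roots $L^N\cong\omega_{\log}^s(-\sum l_iz_i)$ in genus zero, and put $w=l/N$ and $b=s/N$. The rational cohomology of their moduli stack is that of $\M_{0,n}$. Both integrals are integrals of $c_{n-3}$ of the dual of $H^1(L)-H^0(L)$. The first has $(N,s,l_i)=(r,1,a_i+1)$, and the second has $(N,s,l_i)=(p,0,m_i)$.

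Chiodo's formula \cite[Theorem 1.1.1]{Ch} writes the $k$-th Chern character of $H^1(L)-H^0(L)$ as a linear combination of classes on $\M_{0,n}$ that do not depend on $N$, $s$, or $l$. The coefficients are the values of the Bernoulli polynomial $B_{k+1}$ at $b$, at the $w_i$, and at the numbers $\{w_S-(|S|-1)b\}$ for $2\le|S|\le n-2$. For $k\ge1$ the function $t\mapsto B_{k+1}(\{t\})$ is continuous. Since $c_{n-3}$ is a fixed polynomial in the Chern characters of positive degree, this expression defines $\Phi_n$.
\end{proof}

For $w\in(0,1)^n$ with integral sum, define $\varphi(w)=\Phi_n(w;0)$ if $\sum w_i=n-2$, and $\varphi(w)=0$ otherwise.

\begin{lm}\label{lm:bounds}
\
\begin{enumerate}
\item We have $0\le\langle a\rangle\le(n-3)!$. If $n\ge4$, then also $\langle a\rangle\le(n-3)!\,(r-1-a_i)/r$ for every $i$.
\item If $w\in(0,1)^n$ and $\sum w_i=n-2$, then $\varphi(w)>0$.
\end{enumerate}
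\end{lm}

\begin{proof}
Put $t_i=r-2-a_i$. By the Clebsch--Gordan rule, the dimension in \eqref{eq:ppz} counts integer sequences $s_1=t_1,s_2,\dots,s_{n-1}=t_n$ in which each triple $(s_{j-1},t_j,s_j)$ satisfies the triangle inequalities and has even sum. For $2\le j\le n-2$ there are at most $t_j+1$ choices of $s_j$, given $s_{j-1}$. Together with the symmetry of $\langle a\rangle$, this proves (1).

For (2), the numbers $1-w_i$ lie in $(0,1)$ and have sum $2$. They are therefore the side lengths of a strictly convex plane polygon. The $n-3$ diagonals from one vertex satisfy all the triangle inequalities strictly. Choose $r\to\infty$ and $a/r\to w$ with $\sum a_i=(n-2)r-2$. Then $\sum t_i$ is even, so every choice of $s_2,\dots,s_{n-2}$ of the right parities, with $s_j/r$ close to the length of the corresponding diagonal, is counted. Their number is at least a positive constant times $r^{n-3}$. Now use \eqref{eq:ppz} and Lemma~\ref{lm:Phi}.
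\end{proof}

\section{The Large Spin Limit}

\subsection{The limit and its properties}

\begin{df}
A vector $\alpha\in(0,1)^n$ is \emph{generic} if $\sum\alpha_i$ is an integer and $\alpha_S$ is not an integer for any proper subset $S$. We put
\[
\mu_i=1-\alpha_i,\qquad d(g,\alpha)=2g-2+\sum\mu_i .
\]
\end{df}

Consider a sequence of admissible lists $a$ with $r\to\infty$ and $a/r\to\alpha$. Consider also a sequence of primes $p\to\infty$ and lists $m$, with sum divisible by $p$, such that $m/p\to\alpha$. Such sequences exist for every generic $\alpha$. The integers \eqref{eq:codim} and \eqref{eq:rank} converge to $g-1+\sum\alpha_i$. Hence both $W^r_g(a)$ and $H^p_g(m)$ eventually have complementary degree $d(g,\alpha)$.

\begin{thm}\label{thm:limit}
Let $\alpha$ be generic. There is a linear functional $\Lambda_{g,\alpha}$ on the tautological ring of $\M_{g,n}$, supported in codimension $d(g,\alpha)$, such that for all sequences as above and all tautological classes $\theta$,
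\[
\lim r^{-g}\int W^r_g(a)\,\theta=\Lambda_{g,\alpha}(\theta)=\lim\int H^p_g(m)\,\theta .
\]
\end{thm}

We prove this in Subsection~\ref{sec:proof}. For a proper subset $S$, let $\alpha^S$ be the list $(\alpha_i)_{i\in S}$ followed by $\{-\alpha_S\}$. It is again generic, and
\begin{equation}\label{eq:dS}
d(h,\alpha^S)=2h-2+\lceil\mu_S\rceil .
\end{equation}
Let $\xi_{h,S}$ be the gluing map of the boundary divisor with one component of genus $h$ carrying $S$ and one of genus $g-h$ carrying the complement $S^c$.

\begin{crl}\label{crl:prop}
Let $d=d(g,\alpha)$, and let the $N_i$ be nef $\mathbb Q$-divisors.
\begin{enumerate}
\item We have $\Lambda_{g,\alpha}(ZN_1\cdots N_{d-1})\ge0$ for every effective $\mathbb Q$-divisor $Z$.
\item The form $\Lambda_{g,\alpha}(N_1\cdots N_{d-2}\,\eta\,\eta')$ on real divisor classes has at most one positive eigenvalue.
\item For a proper subset $S$ and tautological classes $\theta,\theta'$,
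\[
\Lambda_{g,\alpha}\big(\xi_{h,S*}(\theta\otimes\theta')\big)=\Lambda_{h,\alpha^S}(\theta)\,\Lambda_{g-h,\alpha^{S^c}}(\theta').
\]
\end{enumerate}
\end{crl}

\begin{proof}
Statements (1) and (2) are closed conditions, so they follow from Proposition~\ref{prop:H}. For (3), only one term of \eqref{eq:glue} can be nonzero. Its label on the genus $h$ side of the node is congruent to $2h-2-a_S$ modulo $r$. After division by $r$ this residue tends to $\{-\alpha_S\}\in(0,1)$, so it eventually lies in $\{0,\dots,r-2\}$. Apply Theorem~\ref{thm:limit} to both factors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}\label{sec:proof}

It suffices to show that the two limits exist, agree, and do not depend on the sequences when $\theta=\xi_{\Gamma*}\prod\theta_v$ is one of the classes of Corollary~\ref{crl:span}, of codimension $d(g,\alpha)$. Call an edge of $\Gamma$ a \emph{bare bridge} if it separates the graph and one of its two sides has no markings. There are three cases.
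\medskip

\textbf{Case 1:} Some vertex has positive genus. At any such vertex $v$ we have $n_v\ge1$ and
\[
k_v=3g_v-3+n_v-\deg\theta_v\ge2g_v-2+n_v\ge g_v-1+n_v .
\]
By \eqref{eq:codim}, every Witten class at $v$ has codimension less than $g_v-1+n_v$. So $\int W^r_g(a)\,\theta=0$.

By \eqref{eq:rank}, we also have $\rk E_v<k_v$ on nontrivial covers. The factor of $v$ in \eqref{eq:restrict} is therefore either zero or $p^{-2g_v}\int\lambda_{k_v}\theta_v$. The factors of genus zero are bounded by Lemma~\ref{lm:Phi}. Thus the second limit is zero as well.
\medskip

In the remaining cases all vertices have genus zero, $\theta=\xi_{\Gamma*}1$, and $h^1(\Gamma)=g$. Let $T$ be the set of extensions $w$ of $\alpha$ to the half-edges, with values in $\R/\Z$, whose sum over each edge and at each vertex is zero. Choose a spanning tree and orient the other $g$ edges. The values on these edges are free coordinates on $T\cong(\R/\Z)^g$; let $dw$ be the Haar probability measure. On a separating edge, $w$ is the constant $\pm\alpha_S$, where $S$ is the set of markings on one side. On any other edge it is a nonconstant affine function, and so is nonzero almost everywhere.

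Both integrals are averages over grids in these coordinates. For \eqref{eq:restrict} this is clear. In \eqref{eq:glue}, add $1$ to every label. The terms that can be nonzero then satisfy congruences modulo $r$: the sum over an edge is $0$, and the sum at $v$ is $n_v-2$. These congruences have $r^g$ solutions, with free values on the same $g$ edges. A solution with a zero entry contributes $0$, and any other contributes $\prod_v\langle a_v\rangle$. After division by $r$ or $p$, the values on all half-edges are uniformly within $o(1)$, modulo $\Z$, of the point of $T$ with the same coordinates. All summands are bounded, by Lemma~\ref{lm:Phi}.
\medskip

\textbf{Case 2:} There is no bare bridge. Since $\alpha$ is generic, the open set $T^\circ\subset T$ on which no value of $w$ is zero has full measure. On $T^\circ$ we take representatives in $(0,1)$.

Fix a compact subset of $T^\circ$. Over it, for large $r$, the condition $\sum a_v=(n_v-2)r-2$ is equivalent to $\sum w_v=n_v-2$. By Lemma~\ref{lm:Phi}, the summands of the first average converge uniformly to $\prod_v\varphi(w_v)$.

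In the second average, for large $p$ we have $\rk E_v=\sum w_v-1$. Each edge contributes $1$ to $\sum_v\sum w_v$, so
\[
\sum_v\rk E_v=g-1+\sum\alpha_i=\sum_v(n_v-3).
\]
Either $\rk E_v=n_v-3$ for all $v$, or some rank is smaller than $n_v-3$ and the summand vanishes. So these summands also converge uniformly to $\prod_v\varphi(w_v)$.

The complement of $T^\circ$ is a finite union of cosets of proper subtori, and its small neighborhoods contain a small fraction of each grid. Hence both limits equal
\begin{equation}\label{eq:integral}
\Lambda_{g,\alpha}(\xi_{\Gamma*}1)=\int_T\prod_v\varphi(w_v)\,dw .
\end{equation}
\medskip

\textbf{Case 3:} There is a bare bridge. We show that both limits vanish.

Choose a bare bridge whose unmarked side is maximal under inclusion. That side has some genus $h$, and $h\ge1$ by stability. Let $v$ be the endpoint on the marked side. For large $r$, admissibility forces the label of the bridge at $v$ to be $r-2h$. If $n_v\ge4$, then $\langle a_v\rangle=O(1/r)$ by Lemma~\ref{lm:bounds}(1).

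If $n_v=3$, then $\langle a_v\rangle=0$ unless the other two labels at $v$ have sum $2h-2$. By maximality, one of these two half-edges is a marking, or belongs to a nonseparating edge, or belongs to a separating edge that is not bare. In each case $w$ is nonzero on it almost everywhere. So its label is at most $2h-2$ for only $o(r^g)$ terms. Thus the first limit is zero.

For the second limit, we may discard the $o(p^g)$ weightings that vanish on a nonseparating edge. For any other weighting, let $\Gamma'$ be the subgraph of edges with nonzero values and vertices with $m_v\ne0$. It contains every cycle of $\Gamma$ and every vertex with a marking, but it does not contain the bare bridge. So $h^1(\Gamma')=g$, and $\Gamma'$ has $k\ge2$ components. A vertex with $m_v=0$ has $E_v=0$, and therefore
\[
\sum_v\rk E_v=g-k+\sum\alpha_i<\sum_v(n_v-3).
\]
Some factor in \eqref{eq:restrict} vanishes, and the second limit is zero. \qed

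\section{Strict Inequalities and the Lorentzian Property}

In the first two subsections $\alpha$ is generic, $d=d(g,\alpha)$, and $\Lambda=\Lambda_{g,\alpha}$. For $e\in\Z_{\ge0}^n$ we write $\psi^e=\prod\psi_i^{e_i}$ and $|e|=\sum e_i$.

\subsection{Positivity of descendants}

\begin{prop}\label{prop:pos}
If $|e|=d$, then $\Lambda(\psi^e)>0$.
\end{prop}

\begin{proof}
Let $A$ be an ample $\mathbb Q$-divisor. Since $\psi_i$ is big, $\psi_i-cA$ is effective for a small rational $c>0$. By Corollary~\ref{crl:prop}(1), we may replace the factors of $\psi^e$ one at a time to obtain $\Lambda(\psi^e)\ge c^d\Lambda(A^d)$. We prove that $\Lambda(A^d)>0$ whenever $d\ge0$, by induction on $3g-3+n$.

Since $\sum\mu_i\ge1$, the case $d=0$ occurs only in genus zero. There $\Lambda(1)=\varphi(\alpha)>0$ by Lemma~\ref{lm:bounds}(2).

Let $d\ge1$. For any boundary divisor $\delta$, the class $A-c\delta$ is effective for small $c>0$. So it suffices to find $\delta$ with $\Lambda(\delta A^{d-1})>0$.

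If $g=d=1$, then $\sum\alpha_i=n-1$. Take the graph $\Gamma$ with one vertex and one loop. By \eqref{eq:integral} and Lemma~\ref{lm:bounds}(2),
\[
\Lambda(\xi_{\Gamma*}1)=\int_0^1\varphi(\alpha,\beta,1-\beta)\,d\beta>0 .
\]

In the other cases we use a separating divisor $\xi_{h,S*}1$. If $g=0$, then $\sum\mu_i\ge3$. Choose $S$ with $1<\mu_S<2$, so that $\mu_{S^c}>1$, and take $h=0$. If $g\ge1$ and $d\ge2$, take $S=\{1\}$ and $h=1$. In both cases the two components are stable, and by \eqref{eq:dS} the numbers $d'=d(h,\alpha^S)$ and $d''=d(g-h,\alpha^{S^c})$ are nonnegative. The pullback of $A$ is a sum $A'+A''$ of ample classes from the two factors. Corollary~\ref{crl:prop}(3) and the inductive hypothesis give
\[
\Lambda(A^{d-1}\,\xi_{h,S*}1)=\binom{d-1}{d'}\Lambda_{h,\alpha^S}\big((A')^{d'}\big)\,\Lambda_{g-h,\alpha^{S^c}}\big((A'')^{d''}\big)>0 .\qedhere
\]
\end{proof}

\subsection{Nondegeneracy of the Hessians}

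\begin{prop}\label{prop:strict}
If $|e|=d-2$, then the matrix $\big(\Lambda(\psi^e\psi_i\psi_j)\big)_{i,j}$ has signature $(1,n-1)$.
\end{prop}

\begin{proof}
Let $q(\eta,\eta')=\Lambda(\psi^e\eta\eta')$, regarded as a form on all real divisor classes, and let $\ell=\sum\psi_i$. Proposition~\ref{prop:pos} gives $q(\ell,\ell)>0$. By Corollary~\ref{crl:prop}(2), $q$ is negative semidefinite on $\ell^\perp$.

If the proposition fails, there is a nonzero $u\in\R^n$ such that $\eta=\sum u_i\psi_i$ satisfies $q(\eta,\ell)=q(\eta,\eta)=0$. By the Cauchy--Schwarz inequality, $\eta$ is orthogonal to $\ell^\perp$. It is then orthogonal to every divisor class. Also, since $q(\psi_i,\ell)>0$ for all $i$, the vector $u$ has coordinates of both signs. We will find a boundary divisor that is not orthogonal to $\eta$.

Put $y_i=\mu_i-e_i$. Then
\[
y_i<1,\qquad \sum y_i=4-2g,\qquad y_S\notin\Z\ \text{ for proper }S .
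\]
By \eqref{eq:dS}, the degree left on the genus $h$ component of $\xi_{h,S}$ after inserting $\psi^e$ is
\[
\rho(h,S)=d(h,\alpha^S)-e_S=2h-2+\lceil y_S\rceil .
\]
These numbers satisfy $\rho(h,S)+\rho(g-h,S^c)=1$. If $\rho(0,S)\ge0$, then $y_S>1$ and hence $|S|\ge2$. So whenever $S$ is proper, $0\le h\le g$, and $\rho(h,S)=1$, both components are stable. In that case Corollary~\ref{crl:prop}(3) and Proposition~\ref{prop:pos} give
\begin{equation}\label{eq:sign}
q(\eta,\xi_{h,S*}1)=\sum_{i\in S}c_iu_i\qquad\text{with all }c_i>0 .
\end{equation}
It suffices to find such a pair $(h,S)$ for which the numbers $u_i$, $i\in S$, are not all zero and do not take both signs.

Let $P=\{i:u_i>0\}$. Both $P$ and $P^c$ are proper and have the required sign property.

Suppose first that $y_P<3$ and $y_{P^c}<3$. There is a unique integer $h$ with $\rho(h,P)\in\{0,1\}$, and then $\rho(g-h,P^c)=1-\rho(h,P)$. The bounds $\lceil y_P\rceil\le3$ and $\lceil y_{P^c}\rceil\le3$ imply $h\ge0$ and $g-h\ge0$. One of the pairs $(h,P)$ and $(g-h,P^c)$ is the pair we need.

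Otherwise $y_Q>3$, where $Q$ is $P$ or $P^c$. Start with an index $j\in Q$ for which $u_j\ne0$, and add the other elements of $Q$ one at a time. Let $S$ be the first set obtained with $y_S>2$. Since every $y_i$ is less than $1$, we have $y_S<3$. Thus $\rho(0,S)=1$, and $(0,S)$ is the pair we need.

In either case \eqref{eq:sign} is nonzero, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Fix a stable pair $(g,n)$ with $n\ge2$, and fix $\varepsilon>0$. There is an integer $r_0$ with the following property. Let $r\ge r_0$, and let $a$ be an admissible list such that
\begin{equation}\label{eq:far}
\|a_S/r\|\ge\varepsilon\qquad\text{for every proper }S\subset[n].
\end{equation}
Then $F^r_{g,a}$ is strictly Lorentzian, unless the codimension \eqref{eq:codim} exceeds $3g-3+n$, in which case it is zero.
\end{thm}

\begin{proof}
Suppose there is a sequence of counterexamples with $r\to\infty$. After passing to a subsequence, $a/r$ converges to a vector $\alpha$. It has integral sum by admissibility, and it is generic by \eqref{eq:far}. The degree of $F^r_{g,a}$ is eventually $d=d(g,\alpha)$, so $d\ge0$. By Theorem~\ref{thm:limit},
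\[
r^{-g}F^r_{g,a}(x)\longrightarrow\sum_{|e|=d}\Lambda_{g,\alpha}(\psi^e)\prod_i\frac{x_i^{e_i}}{e_i!}.
\]
The coefficients of the limit are positive by Proposition~\ref{prop:pos}. The Hessians of its derivatives of order $d-2$ are the matrices of Proposition~\ref{prop:strict}. So the limit is strictly Lorentzian, and so is $F^r_{g,a}$ for large $r$. This is a contradiction.
\end{proof}

\begin{crl}
Fix a stable pair $(g,n)$ with $n\ge2$. The proportion of admissible lists for which the conjecture of Liu, Wei, and Xu holds tends to $1$ as $r\to\infty$.
\end{crl}

\begin{proof}
There are $r^{n-1}+O(r^{n-2})$ admissible lists. For a proper subset $S$, at most $r^{n-2}$ of them have a given value of $a_S$ modulo $r$. So at most $2^n(2\varepsilon r+1)r^{n-2}$ lists violate \eqref{eq:far}. Let $r\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\begin{rem}
Strictness requires some hypothesis on the labels. In genus one, the list $(n-2,n-2,r-2,\dots,r-2)$ has a singular Hessian for every $r\ge n$ \cite[Proposition 4.3]{LWX}.
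\end{rem}

\section{An Example: Three markings in genus one}

Let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ have positive entries with sum $1$. It is generic, and $d(1,\alpha)=2$.

Formula \eqref{eq:ppz} shows that $\varphi(w)=\min_i\min(w_i,1-w_i)$ for four weights with sum $2$. In genus one, $\lambda_1=\frac1{24}\xi_{\Gamma*}1$, where $\Gamma$ is the graph with one vertex and one loop. So \eqref{eq:integral} gives
\[
\nu_k:=\Lambda_{1,(\alpha_k,1-\alpha_k)}(\lambda_1)
=\frac1{24}\int_0^1\min(\alpha_k,1-\alpha_k,\beta,1-\beta)\,d\beta
=\frac{\alpha_k(1-\alpha_k)}{24}.
\]

Write $\delta_S$ for the divisor with a rational tail carrying $S$. Then $\psi_i=\lambda_1+\sum_{S\ni i}\delta_S$ and $\lambda_1^2=0$. The divisor whose tail carries all markings contributes nothing, by Cases 1 and 3 of Subsection~\ref{sec:proof}. For $\{i,j,k\}=\{1,2,3\}$, Corollary~\ref{crl:prop}(3) now yields
\[
\Lambda_{1,\alpha}(\psi_i^2)=\Lambda_{1,\alpha}(\lambda_1\psi_i)=\nu_j+\nu_k,\qquad
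\Lambda_{1,\alpha}(\psi_i\psi_j)=\nu_1+\nu_2+\nu_3 .
\]
Therefore
\[
\lim\frac1rF^r_{1,a}(x)=\frac1{48}\sum_{k=1}^3\alpha_k(1-\alpha_k)\big((x_1+x_2+x_3)^2-x_k^2\big).
\]
This form is negative definite on the plane $x_1+x_2+x_3=0$, so it has the signature given by Proposition~\ref{prop:strict}. It agrees with the limit of the exact formula in the proof of \cite[Proposition 4.1]{LWX}.

\end{document}
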